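\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\i{{\rm i}}
\def\div{{\rm div}\,}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\tu{\tilde u}
\def\sR{\mathsf R}
\def\ft{\mathfrak t}

\begin{document}

\title{Stochastic inviscid Leray-$\alpha$ model with transport noise:\\ optimal rates, the critical case and CLT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-35pt}

\begin{abstract}
We find the optimal rate at which the inviscid Leray-$\alpha$ model with transport noise converges to the viscous model. For noise coefficients proportional to $|k|^{-\gamma}{\bf 1}_{\{|k|\le N\}}$, the worst-case error in $H^{-\alpha}$ has exact order $N^{-\min\{\alpha,\,d/2-\gamma\}}$, uniformly in time, provided this exponent is smaller than the order of the smoothing operator. The result covers the energy-critical model in three dimensions with arbitrary $L^2$ data. A convex integration example in two dimensions shows that the proviso cannot be dropped. We also extend the central limit theorem and improve its rate, obtaining the optimal exponent in the range previously studied.
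\end{abstract}

\textbf{Keywords:} Leray-$\alpha$ model, transport noise, optimal convergence rate, critical exponent, central limit theorem

\textbf{MSC (2020):} 60H15, 60H50

\section{Introduction}

This paper concerns the following stochastic fluid model on $\T^d=\R^d/\Z^d$, $d=2,3$:
\begin{equation}\label{model}
\left\{\aligned
&\d u+v\cdot\nabla u\,\d t+\d\nabla P=\circ\,\d W\cdot\nabla u,\\
&u=v+(-\Delta)^{\gamma_0}v,\qquad \nabla\cdot u=\nabla\cdot v=0.
\endaligned\right.
\end{equation}
The noise $W$ is white in time and divergence free in space. The length scale of the model has been set to one, so the letter $\alpha$ is free to denote a Sobolev index. As the noise spreads over more and more Fourier modes, solutions of \eqref{model} approach those of the deterministic viscous Leray-$\alpha$ model. Luo and Tang \cite{LT} proved this with a polynomial rate when $\gamma_0>\frac{d-2}4$. We determine the optimal rate and reach the critical value $\gamma_0=\frac14$ in dimension three.

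The deterministic model goes back to Leray's regularization of the Navier--Stokes equations and was proposed as a turbulence model, with $\gamma_0=1$, in \cite{CHOT}. Its viscous version is globally regular for $\gamma_0\ge\frac{d-2}4$, see \cite{BMR}; at equality the energy is scaling critical. The inviscid model with transport noise was studied in \cite{BBF}, where uniqueness in law is proved for a suitable noise.

The scaling limit considered here originates in \cite{Gal}, and the effect of the Leray projection on the limiting viscosity was computed in \cite{FL,Luo}. Rates were obtained in \cite{FGL} through mild formulations, and central limit theorems in \cite{GL}. The works closest to ours are \cite{LT} and, for $d=3$ and $\gamma_0=1$, Chen and Gong \cite{CG}; both give upper bounds of the type found in \cite{FGL}. More recent results include convergence in positive Sobolev norms for 2D active scalars with rough noise \cite{LT26}, and Gaussian fluctuations for randomly advected 2D Navier--Stokes equations \cite{DH}. They do not cover \eqref{model}.

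Solutions of \eqref{model} are only known to be bounded in $L^2$. In the critical case, therefore, the nonlinearity cannot be treated as a perturbation. Our main tool is a maximum principle for the energy of the error below a given frequency (Proposition \ref{stab}). It is in the spirit of the trapping regions of \cite{MS} and the moduli of continuity of \cite{KNV}, and it uses frequency envelopes as in \cite{Tao}.

\subsection{The precise model}

Let $\Pi$ be the Leray projection and put
$$K=(1+(-\Delta)^{\gamma_0})^{-1},\qquad B(f,r)=\Pi(Kf\cdot\nabla r).$$
Throughout, $N\ge2$ is an integer, $\kappa>0$, and
$$\gamma_0>0,\qquad \gamma_0\ge\frac{d-2}4,\qquad 0<\gamma<\frac d2,\qquad \beta:=\frac d2-\gamma .$$
We use the noise coefficients of \cite{LT}:
$$\theta^N_k=\sqrt{\epsilon_N}\,|k|^{-\gamma}{\bf 1}_{\{1\le|k|\le N\}},\qquad \epsilon_N=\Big(\sum_{1\le|k|\le N}|k|^{-2\gamma}\Big)^{-1}\asymp N^{-2\beta}.$$
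With $C_d=d/(d-1)$ and the notation of Section \ref{sec-setting}, the It\^o form of \eqref{model} is
\begin{equation}\label{spde}
\d u^N+B(u^N,u^N)\,\d t=S_Nu^N\,\d t+\sqrt{C_d\kappa}\sum_{k,i}\theta^N_k\,\Pi(\sigma_{k,i}\cdot\nabla u^N)\,\d W^{k,i},
\end{equation}
where $S_Nu=C_d\kappa\sum_{k,i}(\theta_k^N)^2\,\Pi[\sigma_{k,i}\cdot\nabla\Pi(\sigma_{-k,i}\cdot\nabla u)]$. The limit equation is
\begin{equation}\label{limit}
\partial_t\tu+B(\tu,\tu)=\nu\Delta\tu,\qquad \nu=\kappa/4\ \ (d=2),\qquad \nu=3\kappa/5\ \ (d=3).
\end{equation}

Both equations start from a deterministic $u_0\in H_\sigma$, the space of mean-zero divergence-free $L^2$ fields. We write $\|\cdot\|$ for the $L^2$ norm and assume $\|u_0\|\le R$. A \emph{weak solution} of \eqref{spde} on $[0,T]$ is an adapted process on some stochastic basis, with weakly continuous paths in $H_\sigma$, which solves \eqref{spde} in distributions and satisfies $\sup_t\|u^N_t\|\le\|u_0\|$ almost surely. Such solutions exist for every $\gamma_0>0$ and $u_0\in H_\sigma$ \cite[Theorem A.2]{LT}. We denote by $\tu$ the Leray--Hopf solution of \eqref{limit}.

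\subsection{Main results}

Constants may depend on $d,\gamma_0,\gamma,\kappa,R$ and on the exponents in each statement. They never depend on $N$ or on the choice of weak solution.

\begin{theorem}[Convergence rates]\label{thm-rate}
Let $\alpha>0$, $q\ge2$ and $\alpha\wedge\beta<2\gamma_0$. There is a constant $C$, independent of $T$, such that
\begin{align}
\sup_{t\le T}\E\big[\|u^N_t-\tu_t\|_{H^{-\alpha}}^q\big]^{1/q}&\le C\,N^{-(\alpha\wedge\beta)},\label{rate1}\\
\E\Big[\sup_{t\le T}\|u^N_t-\tu_t\|_{H^{-\alpha}}^q\Big]^{1/q}&\le C\,\ell_N\sqrt{\log(2+T)}\,N^{-(\alpha\wedge\beta)},\label{rate2}
\end{align}
where $\ell_N=1$ if $\alpha>\beta$, $\ell_N=\sqrt{\log N}$ if $\alpha<\beta$, and $\ell_N=\log N$ if $\alpha=\beta$. If instead $\alpha\wedge\beta\ge2\gamma_0$, both estimates hold with $\ell_N=1$ and the rate $N^{-2\gamma_0+\eps}$, for every $\eps>0$.
\end{theorem}

For comparison, \cite[Theorem 1.1]{LT} assumes $\frac{d-2}4<\gamma_0<\frac{d+2}4$ and $\alpha<1\wedge2\gamma_0$. It gives any exponent below $2\alpha\beta/d$, or below $\alpha\beta$ when $\beta<1$, on bounded time intervals. Theorem \ref{thm-rate} covers that whole range with a strictly larger exponent. For $\gamma_0\ge d/4$, in particular for the classical model $\gamma_0=1$, it gives the exponent $\alpha\wedge\beta$ for all $\alpha$ and $\gamma$.

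Let $Q_j$ be the Fourier projection onto $2^{j-1}<|k|\le2^j$.

\begin{theorem}[Lower bounds]\label{thm-lower}
Let $\alpha,T>0$ and $1\le2^j\le N$. Suppose that $2^j>N/2$ or that $\beta<2\gamma_0$. There is $c>0$, independent of $j$, such that every weak solution satisfies
$$\sup_{t\le T}\E\big[\|u^N_t-\tu_t\|_{H^{-\alpha}}^2\big]^{1/2}\ge c\,2^{-\alpha j}(2^j/N)^{\beta}\,\|Q_ju_0\|^2 .$$
\end{theorem}

Thus \eqref{rate1} gives the exact order of the worst error over $\|u_0\|\le R$, and the exponent in \eqref{rate2} is optimal. If $\alpha\ge\beta$, the order $N^{-\beta}$ is attained by \emph{every} nonzero datum. If $\alpha<\beta$, a fixed datum with $\|Q_ju_0\|\asymp(1+j)^{-1}$ has error at least $cN^{-\alpha}(\log N)^{-2}$.

Next let $U^N=(u^N-\tu)/\sqrt{\epsilon_N}$. On the same stochastic basis, consider the equation
\begin{equation}\label{lin}
\d U+[B(\tu,U)+B(U,\tu)]\,\d t=\nu\Delta U\,\d t+\sqrt{C_d\kappa}\sum_{k,i}|k|^{-\gamma}\,\Pi(\sigma_{k,i}\cdot\nabla\tu)\,\d W^{k,i},\qquad U_0=0.
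\end{equation}
For $\beta<2\gamma_0$ it has a unique mild solution, which is Gaussian; see Section \ref{sec-wp}.

\begin{theorem}[Central limit theorem]\label{thm-clt}
Let $\beta<2\gamma_0$, $\alpha>\beta$ and $\varrho=\min\{\alpha-\beta,\ \beta,\ \gamma,\ 2\gamma_0-\beta\}$. For all $q\ge2$ and $T,\eps>0$,
$$\E\Big[\sup_{t\le T}\|U^N_t-U_t\|_{H^{-\alpha}}^q\Big]^{1/q}\le C_T\,N^{-\varrho+\eps}.$$
If $\varrho=\min\{\alpha-\beta,\beta\}$, no exponent larger than $\varrho$ is valid uniformly over $\|u_0\|\le R$.
\end{theorem}

Theorem 1.2 of \cite{LT} treats $d=3$, $\frac14<\gamma_0<\frac54$ and $\beta<\frac12<\alpha<1\wedge2\gamma_0$. Its exponent is $\beta(\alpha-\frac12)$, with the supremum outside the expectation. In that range $\varrho=\min\{\alpha-\beta,\beta\}$, which is optimal and more than twice as large.

It is natural to ask whether \eqref{rate1} holds without the hypothesis $\alpha\wedge\beta<2\gamma_0$. It does not.

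\begin{theorem}[Slowly converging solutions]\label{thm-slow}
Let $d=2$. There is an absolute constant $C_*$ with the following property. If $0<\gamma_0\le1/C_*$ and $N$ is large, there exist a datum $u_0$ with $\|u_0\|=1$, depending on $N$, and a weak solution of \eqref{spde} on $[0,1]$ such that
$$\E\|u^N_1-\tu_1\|_{H^{-\alpha}}\ge c_\alpha N^{-C_*\gamma_0}\qquad\mbox{for every }\alpha>0 .$$
\end{theorem}

So, for $d=2$, $\gamma_0\le1/C_*$ and $\alpha\wedge\beta\ge2\gamma_0$, the best exponent lies between $2\gamma_0$ and $C_*\gamma_0$. We do not determine the best exponent when $\alpha\wedge\beta\ge2\gamma_0$. We also leave open whether the factor $\ell_N$ is needed, and what happens in the supercritical range $d=3$, $\gamma_0<\frac14$.

Section \ref{sec-setting} fixes notation and Section \ref{sec-prep} collects the basic estimates. Theorems \ref{thm-rate} and \ref{thm-lower} are proved in Section \ref{sec-rates}, and Theorem \ref{thm-clt} in Section \ref{sec-clt}. Appendix \ref{app-A} proves Theorem \ref{thm-slow}, and Appendix \ref{app-B} estimates the corrector $S_N$.

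\section{Functional setting and choice of noise}\label{sec-setting}

Let $e_k(x)=e^{2\pi\i k\cdot x}$, $\Z^d_0=\Z^d\setminus\{0\}$ and $\|f\|_{H^s}^2=\sum_{k\ne0}|2\pi k|^{2s}|\hat f_k|^2$. For $j\ge0$, $P_j$ is the Fourier projection onto $|k|\le2^j$. We set
$$g=2\gamma_0,\qquad \omega_j=\min\{1,2^j/N\},\qquad \Pi_k=I-\frac{k\otimes k}{|k|^2},\qquad |r|_b=\sup_{j\ge0}2^{-bj}\|P_jr\| .$$
Note that $g\ge\frac d2-1$. For $b\ge0$ we have $|r|_b\lesssim\|r\|_{H^{-b}}$, and for $b>0$ we have $|r|_b\asymp\sup_j2^{-bj}\|Q_jr\|$. The norm of $L^p(\Omega)$ is written $[\,\cdot\,]_p$. Our convention for tensors is $\div(f\otimes r)=f\cdot\nabla r$ when $\div f=0$.

\subsection{Choice of noise}

For $k\in\Z^d_0$ let $\{a_{k,i}\}_{i=1}^{d-1}$ be an orthonormal basis of $k^\perp$ with $a_{-k,i}=a_{k,i}$, and let $\sigma_{k,i}=a_{k,i}e_k$. The complex Brownian motions $W^{k,i}$ satisfy $\overline{W^{k,i}}=W^{-k,i}$ and $[W^{k,i},W^{l,j}]_t=2t\,\delta_{k,-l}\delta_{i,j}$. The noise in \eqref{model} is $\sqrt{C_d\kappa}\sum_{k,i}\theta^N_k\sigma_{k,i}W^{k,i}$.

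\section{Some preparations}\label{sec-prep}

\subsection{Estimates on the transport term}

\begin{lemma}\label{lem-B}
For divergence-free fields put $\mathcal B_j(f,r)=\|P_jB(f,r)\|_{H^{-1}}+\|P_jB(r,f)\|_{H^{-1}}$. Then
\begin{align}
\mathcal B_j(r,r)&\lesssim2^j\sum_{l\ge j}2^{-g(l-j)}\|P_lr\|^2,\label{B1}\\
\mathcal B_j(f,r)&\lesssim2^{j/2}\|f\|_{H^{1/2}}\sup_{l\ge j}2^{-g(l-j)}\|P_lr\|,\label{B2}\\
\mathcal B_j(f,r)&\lesssim2^{(1+b)j}\|f\|\,|r|_b\qquad(0\le b<g),\label{B3}\\
\|B(f,r)\|_{H^{-1}}&\lesssim\|f\|_{H^{1/2}}\|r\|_{H^{1/2}}.\label{B4}
\end{align}
\end{lemma}

\begin{proof}
The first three estimates follow by summing over $l\ge0$ in
$$\mathcal B_j(Q_lf,r)\lesssim2^{\,l\wedge j-g(l-j)_+}\|Q_lf\|\,\|r'\|,\qquad r'=P_{(l\vee j)+1}r .$$
The sum also defines the products when $r$ is a distribution. To prove this bound, note that the left side is at most $\|P_j(KQ_lf\otimes r')\|+\|P_j(Kr'\otimes Q_lf)\|$. If $l\le j+1$, the Bernstein and Sobolev inequalities and $g\ge\frac d2-1$ give
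$$\|KQ_lf\|_{L^\infty}+\|Q_lf\|_{L^{2d/(d-2)}}\lesssim2^l\|Q_lf\|,\qquad\|Kr'\|_{L^d}\lesssim\|r'\| ,$$
and H\"older's inequality concludes. If $l\ge j+2$, only the frequencies of $r'$ above $2^{l-2}$ contribute. Since $\|P_j\|_{L^1\to L^2}\lesssim2^{jd/2}$, we obtain the factor $2^{jd/2-gl}\le2^{j-g(l-j)}$. Finally, \eqref{B4} follows from $\|Kf\otimes r\|\le\|Kf\|_{L^{2d}}\|r\|_{L^{2d/(d-1)}}$ and Sobolev embedding.
\end{proof}

Set $h(t)=\|\tu_t\|_{H^{1/2}}$ and $A(t)=\int_0^th^4\,\d s$. The energy inequality gives $A(\infty)\le R^4/(2\nu)$. By \eqref{B4}, $\partial_t\tu\in L^2(\R_+;H^{-1})$. Hence $\tu$ is continuous in $L^2$, the function $h$ is lower semicontinuous with values in $[0,\infty]$, and
\begin{equation}\label{CL}
\sum_l\sup_{t\ge0}\|Q_l\tu_t\|^2\le R^2+2\|\tu\|_{L^2H^1}\|\partial_t\tu\|_{L^2H^{-1}}\lesssim1 .
\end{equation}

\subsection{Convergence of the Stratonovich--It\^o correctors}

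The next lemma sharpens \cite[Theorem 3.5]{LT}. It is proved in Appendix \ref{app-B}.

\begin{lemma}\label{lem-S}
The operator $S_N$ is a Fourier multiplier. If $0\le\eta<2\beta$ and $\eta\le d/2$, then
$$\|Q_l(S_N-\nu\Delta)f\|\lesssim4^l\omega_l^\eta\|Q_lf\|,\qquad f\in H_\sigma .$$
\end{lemma}

In particular, $E^N_t=\int_0^te^{\nu(t-s)\Delta}(S_N-\nu\Delta)u^N_s\,\d s$ satisfies
\begin{equation}\label{E}
\sup_t\|Q_lE^N_t\|\lesssim\omega_l^\eta .
\end{equation}
Since $0<\beta<d/2$, some $\eta>\beta$ is always admissible.

\subsection{Maximal estimates on stochastic convolutions}

Let $\bar\theta_k=\sqrt{\epsilon_N}|k|^{-\gamma}$, let $\vartheta$ be an even sequence with $0\le\vartheta\le\bar\theta$, and let $f$ be a bounded progressively measurable $H_\sigma$-valued process. Define, mode by mode,
$$Z[\vartheta,f]_t=\sqrt{C_d\kappa}\sum_{k,i}\vartheta_k\int_0^te^{\nu(t-s)\Delta}\Pi(\sigma_{k,i}\cdot\nabla f_s)\,\d W^{k,i}_s .$$
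The quadratic variation of the $l$-th block of the driving martingale has rate $2C_d\kappa\,4^lV_l(f)^2$, where $V_l$ is the seminorm given by
\begin{equation}\label{V}
4^lV_l(f)^2=\sum_{k,i}\vartheta_k^2\|Q_l\Pi(\sigma_{k,i}\cdot\nabla f)\|^2=4\pi^2\!\!\sum_{2^{l-1}<|n|\le2^l}\ \sum_{m\ne n}\vartheta_{n-m}^2|\Pi_{n-m}m|^2|\Pi_n\hat f_m|^2 .
\end{equation}

\begin{lemma}\label{lem-V}
{\rm(i)} For $0\le s\le\gamma$,
\begin{equation}\label{V1}
V_l(f)^2\lesssim(2^l/N)^{2\beta}\sum_m\min\Big\{\frac{|m|^2}{4^l},\frac{4^{\gamma l}}{|m|^{2\gamma}}\Big\}|\hat f_m|^2\lesssim(2^l/N)^{2\beta}4^{sl}\|f\|_{H^{-s}}^2 .
\end{equation}
Moreover, $V_l(f)\lesssim\omega_l^\beta\|f\|$ if $\vartheta=\theta^N$, and $V_l(f)\lesssim(2^l/N)^{d/2}\|f\|$ if $\vartheta=\bar\theta-\theta^N$.

{\rm(ii)} Let $\mathcal K\subset\{1\le|k|\le2^{j+2}\}$ be the set of lattice points of an annulus centred at $0$, and suppose $\vartheta\ge\vartheta_*$ on $\mathcal K$. Then
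$$\sum_{k,i}\vartheta_k^2\|P_{j+3}\Pi(\sigma_{k,i}\cdot\nabla f)\|^2\gtrsim4^j\vartheta_*^2\,\#\mathcal K\,\|Q_jf\|^2 .$$
\end{lemma}

\begin{proof}
(i) We have $|\Pi_{n-m}m|=|\Pi_{n-m}n|\le|m|\wedge|n|$. The sum $\sum_{|n|\le2^l}\vartheta_{n-m}^2$ is $O(\epsilon_N4^{\beta l})$ if $|m|\le2^{l+1}$, and $O(\epsilon_N2^{dl}|m|^{-2\gamma})$ otherwise. This gives \eqref{V1}. The same sum is at most $1$ for $\theta^N$, and is $O(2^{dl}N^{-d})$ for $\bar\theta-\theta^N$.

(ii) Use the formula in \eqref{V}, keeping only $2^{j-1}<|m|\le2^j$ and $k=n-m\in\mathcal K$ with $k\cdot m\ge0$. As $\hat f_m\perp m$, we have $|\Pi_n\hat f_m|\ge\cos\angle(m,n)\,|\hat f_m|\ge|\hat f_m|/9$. By the symmetries of the lattice, $\sum_{k\in\mathcal K}|\Pi_km|^2=(1-\frac1d)|m|^2\#\mathcal K$. The terms with $k\cdot m\ge0$ carry at least half of this sum.
\end{proof}

\begin{lemma}\label{lem-Z}
Let $Z=Z[\vartheta,f]$, $p\ge2$ and $v_{l,p}=\sup_{t\le T}[V_l(f_t)]_p$. With $C$ independent of $l,p,T$,
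\begin{equation}\label{Z1}
\Big[\sup_{t\le T}\|Q_lZ_t\|\Big]_p\le C\sqrt p\,(1+4^lT)^{1/p}\,v_{l,p}.
\end{equation}
If $\iota p>1$, then, uniformly in $l$ and $T$,
\begin{equation}\label{Z2}
\Big[\sup_{t\le T}\frac{\|Q_lZ_t\|}{(1+4^l(T-t))^{\iota}}\Big]_p\lesssim_{p,\iota}v_{l,p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be the driving martingale. For $t\in I=[t_0,t_0+4^{-l}]\cap[0,T]$, write
$$Q_lZ_t=e^{\nu(t-t_0)\Delta}\int_0^te^{\nu(t_0-s)\Delta}Q_l\,\d M_s .$$
The outer operator is a contraction. The inner one has norm at most $Ce^{-c4^l(t_0-s)}$ for $s\le t_0+4^{-l}$. The Burkholder--Davis--Gundy inequality in Hilbert spaces holds with constant $O(\sqrt p)$, see \cite{Sei}. Together with Minkowski's inequality it gives $[\sup_I\|Q_lZ\|]_p\le C\sqrt p\,v_{l,p}$. Cover $[0,T]$ by such intervals, counted backwards from $T$, and add the $p$-th powers. For \eqref{Z2} use $\sum_n(1+n)^{-\iota p}<\infty$.
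\end{proof}

\section{Quantitative convergence rates}\label{sec-rates}

\subsection{A stability estimate}

The following result is deterministic. It requires neither smallness nor an energy inequality for $u$.

\begin{proposition}\label{stab}
Let $0<b<g$. There are $\iota,C>0$, depending only on $d,g,b,\nu,R$, with the following property. Let $u:[0,T]\to H_\sigma$ be weakly continuous with $\sup_t\|u_t\|\le R$. Set $w=u-\tu$ and define $F$ by
\begin{equation}\label{mild}
w_t=F_t-\int_0^te^{\nu(t-s)\Delta}[B(u_s,u_s)-B(\tu_s,\tu_s)]\,\d s .
\end{equation}
Then
$$\|w_T\|_{H^{-b}}^2\le C\sum_{l\ge0}4^{-bl}\xi_l^2,\qquad\mbox{where}\quad\xi_l=\sup_{t\le T}\frac{\|Q_lF_t\|}{(1+4^l(T-t))^{\iota}} .$$
\end{proposition}

Taking $F=0$ shows that weak solutions of \eqref{limit} are unique in $L^\infty(0,T;H_\sigma)$, also in the critical case.

\begin{proof}
We may assume that the series converges. We may also assume $\xi_0>0$, by replacing $\xi_0$ with a slightly larger number and passing to the limit. The constants $\delta\in(0,R]$, $\lambda>0$ and $\iota\le\min\{b/2,(g-b)/3\}$ will be chosen in this order. In this proof, implicit constants depend only on $d,g,b$.

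\textbf{Step 1: the barrier.} Define
$$\psi_j(t)=(1+4^j(T-t))^{\iota}\,2^{bj}\sum_l2^{-\iota|j-l|-bl}\xi_l .$$
Then
\begin{equation}\label{psi}
\|P_jF_t\|\le\psi_j(t),\qquad2^{b/2}\le\psi_{j+1}/\psi_j\le2^g,\qquad\dot\psi_j\ge-\iota4^j\psi_j .
\end{equation}
Define $z_*$ by $\delta^2\log(1+z_*)=16R^2$, and put
$$z_j=(1+z_*)\,e^{\lambda A(t)}\frac{\psi_j^2}{\delta^2},\qquad\phi_j=\delta^2\log(1+z_j),\qquad\rho_j^2=\frac{\delta^2z_j}{1+z_j}.$$
Let $y=w-F$ and $\Phi_j=\|P_jy\|^2$. Since $Ku$ is strongly continuous, $\Phi_j$ is $C^1$ in time, and $\Phi_j(0)=0$.

Call $(j,t)$ \emph{active} if $\phi_j(t)\le16R^2$. The active pairs form a compact set, involving finitely many $j$. On this set $z_j\le z_*$, so that
\begin{equation}\label{active}
\|P_jF\|\le\psi_j\le\rho_j\le\delta,\qquad\Phi_j\le(2R+\delta)^2\le9R^2 .
\end{equation}

We claim that $\Phi_j<\phi_j$ on the active set. Otherwise take a violating active pair $(j,t_*)$ with $t_*$ minimal; then $t_*>0$. By \eqref{active}, any violating active pair has $\phi\le9R^2$, so its index remains active at nearby times. Minimality of $t_*$ therefore gives, at time $t_*$,
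\begin{equation}\label{touch}
\Phi_j=\phi_j,\qquad\Phi_l\le\phi_l\ \mbox{ for all active }l,
\end{equation}
and $\Phi_j<\phi_j$ just before $t_*$. Write $\rho=\rho_j(t_*)$. We compare left difference quotients, using \eqref{psi} and the lower semicontinuity of $h$. This shows that $h=h(t_*)$ is finite and
\begin{equation}\label{up}
\Phi_j'(t_*)\ge\rho^2(\lambda h^4-2\iota4^j).
\end{equation}

\textbf{Step 2: consequences of the contact.} At time $t_*$ set $x=P_jy$, $r=w-x$ and $D=\|\nabla x\|$. From $\|x\|^2=\phi_j$ and $z/(1+z)\le\log(1+z)\le\frac z{1+z}(1+\log(1+z))$ we get
\begin{equation}\label{xrho}
\rho^2\le\|x\|^2\le(1+9R^2/\delta^2)\rho^2 .
\end{equation}
If $j\ge1$, then \eqref{touch} and \eqref{psi} give
$$\|Q_jy\|^2\ge\phi_j-\phi_{j-1}\ge\delta^2\,\frac{z_j-z_{j-1}}{1+z_j}\ge(1-2^{-b})\rho^2 .$$
For $j=0$ we use \eqref{xrho} instead. In both cases,
\begin{equation}\label{diss}
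2^j\rho\lesssim D .
\end{equation}

Next let $l\ge j$. If $l$ is active, then $P_lr=P_lF+(P_l-P_j)y$, and so $\|P_lr\|\le\rho_l+(\phi_l-\phi_j)^{1/2}$. If $l$ is not active, then $\phi_l-\phi_j\ge7R^2$ while $\|r\|\le5R$. Put $s_l=\rho\psi_l/(\delta\psi_j)$. We have $(1+z_l)/(1+z_j)\le1+s_l^2$ and $\rho_l\le\delta\min\{1,s_l\}$. Hence in both cases
$$\|P_lr\|^2\lesssim\delta^2\log(1+s_l^2).$$
By \eqref{psi}, $2^{-g(l-j)}\le\rho/(\delta s_l)$ and $s_{l+1}\ge2^{b/2}s_l$. It follows that
\begin{equation}\label{rsmall}
\sup_{l\ge j}2^{-g(l-j)}\|P_lr\|\lesssim\rho,\qquad\sum_{l\ge j}2^{-g(l-j)}\|P_lr\|^2\lesssim\delta\rho\sum_{l\ge j}\frac{\log(1+s_l^2)}{s_l}\lesssim\delta\rho .
\end{equation}

\textbf{Step 3: the energy balance.} We have $u=\tu+x+r$ and $\<B(u,x),x\>=0$. Thus \eqref{mild} gives
$$\tfrac12\Phi_j'=-\nu D^2-\big\<B(r,r)+B(x,r)+B(\tu,r)+B(r,\tu)+B(x,\tu),\,x\big\> .$$
We apply \eqref{B1}, \eqref{B2} and \eqref{B4}, together with \eqref{xrho}--\eqref{rsmall} and $\|x\|_{H^{1/2}}^2\le\|x\|D$:
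\begin{align*}
|\<B(r,r),x\>|&\lesssim2^j\delta\rho D\lesssim\delta D^2,\\
|\<B(x,r),x\>|&\lesssim2^{j/2}\rho\,\|x\|^{1/2}D^{3/2}\lesssim(R\delta)^{1/2}D^2,\\
|\<B(\tu,r)+B(r,\tu),x\>|&\lesssim2^{j/2}h\rho D\lesssim h\|x\|^{1/2}D^{3/2},\\
|\<B(x,\tu),x\>|&\lesssim h\|x\|^{1/2}D^{3/2}.
\end{align*}
Choose $\delta$ so that the first two terms total at most $\nu D^2/4$. Young's inequality, \eqref{diss} and \eqref{xrho} then yield
$$\Phi_j'(t_*)\le-\nu D^2+C\nu^{-3}h^4\|x\|^2\le\rho^2\big(C'h^4-c\nu4^j\big),$$
where $c>0$ and $C'$ do not depend on $\lambda$ or $\iota$. This contradicts \eqref{up} if $\lambda=C'$ and $2\iota<c\nu$. The claim follows.

\textbf{Step 4: conclusion.} On active pairs, $\|P_jw\|\le\psi_j+\phi_j^{1/2}$. On the other pairs, $\|P_jw\|\le2R\le\phi_j^{1/2}$. Since $\phi_j\le(1+z_*)e^{\lambda A(\infty)}\psi_j^2$, we obtain $\|P_jw_T\|\le C\psi_j(T)$ for all $j$. Multiply by $2^{-bj}$ and apply Young's convolution inequality in $\ell^2$.
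\end{proof}

\subsection{Upper bounds}

From now on $w=u^N-\tu$. It satisfies \eqref{mild} pathwise, with $F=Z[\theta^N,u^N]+E^N$.

\begin{proof}[Proof of Theorem \ref{thm-rate}]
It suffices to treat $\alpha<g$. Indeed, if $\beta<g\le\alpha$ we replace $\alpha$ by a number in $(\beta,g)$. If $\alpha\wedge\beta\ge g$ we replace it by a number slightly below $g$.

Apply Proposition \ref{stab} with $b=\alpha$, on each interval $[0,t]$. By Lemma \ref{lem-V}(i), \eqref{Z2} with $p$ large, and \eqref{E}, we have $[\xi_l]_q\lesssim\omega_l^\beta$ uniformly in $t$. Minkowski's inequality gives, for $\alpha\ne\beta$,
$$\big[\|w_t\|_{H^{-\alpha}}\big]_q^2\lesssim\sum_l4^{-\alpha l}\omega_l^{2\beta}\lesssim N^{-2(\alpha\wedge\beta)} .$$

Now let $\alpha=\beta$. The term $E^N$ contributes $O(N^{-2\beta})$, by \eqref{E} with $\eta>\beta$, and so do the blocks with $2^l>N$. For $2^l\le N$ use $V_l(u^N)\le V_l(\tu)+V_l(w)$. Take $s=\min\{\gamma,\beta/2\}$. By \eqref{V1} and the case already proved,
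$$[V_l(w_t)]_p\lesssim\omega_l^{\beta+s},\qquad V_l(\tu_t)^2\lesssim\omega_l^{2\beta}\sum_{i}4^{-(1\wedge\gamma)|i-l|}\sup_{t'}\|Q_i\tu_{t'}\|^2 .$$
In view of \eqref{CL}, the sum $\sum_{2^l\le N}4^{-\beta l}v_{l,p}^2$ is again $O(N^{-2\beta})$. This proves \eqref{rate1}.

Proposition \ref{stab} also gives
$$\sup_{t\le T}\|w_t\|_{H^{-\alpha}}^2\lesssim\sum_l4^{-\alpha l}\sup_{t\le T}\|Q_lF_t\|^2 .$$
In \eqref{Z1} we have $v_{l,p}\lesssim\omega_l^\beta$ uniformly in $p$, so we may take $p=q+\log(1+4^lT)$. Therefore
$$\Big[\sup_{t\le T}\|w_t\|_{H^{-\alpha}}\Big]_q^2\lesssim\log(2+T)\sum_l(1+l)\,4^{-\alpha l}\omega_l^{2\beta}\lesssim\log(2+T)\,\ell_N^2\,N^{-2(\alpha\wedge\beta)} .\qedhere$$
\end{proof}

\subsection{Lower bounds}

Let $X$ be a finite-dimensional It\^o process with drift $a$ and martingale part $M$. The triangle inequality and It\^o's isometry give
\begin{equation}\label{iso}
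\big[\|X_t-X_s\|\big]_2\ge\big(\E(\<M\>_t-\<M\>_s)\big)^{1/2}-(t-s)\sup_{s\le t'\le t}\big[\|a_{t'}\|\big]_2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Let $\mu=\|Q_ju_0\|$ and $X=P_{j+3}w$. The drift of $X$ is
$$a=P_{j+3}\big[\nu\Delta w+(S_N-\nu\Delta)u^N-B(u^N,w)-B(w,\tu)\big].$$
By \eqref{B3} and Lemma \ref{lem-S}, $\|a\|\lesssim4^j(2^{bj}\|w\|_{H^{-b}}+\omega_j^\beta)$ for $0\le b<g$. If $2^j>N/2$, take $b=0$. If $\beta<g$, take $b=\beta$ and use \eqref{rate1}. Either way, $[\|a_t\|]_2\lesssim4^j\omega_j^\beta$.

Similarly, the drift of $Q_ju^N$ is $O(4^j)$. Hence $\E\|Q_ju_t^N\|^2\ge\|\E Q_ju^N_t\|^2\ge\mu^2/4$ for $t\le c\mu4^{-j}$. For such $t$, Lemma \ref{lem-V}(ii) with $\mathcal K=\{1\le|k|\le2^j\}$ gives $\E\<M\>_t\gtrsim4^j\omega_j^{2\beta}\mu^2t$. By \eqref{iso},
\begin{equation}\label{low}
\big[\|P_{j+3}w_{\tau4^{-j}}\|\big]_2\ge\omega_j^\beta\,(c\mu\sqrt\tau-C\tau),\qquad0\le\tau\le c\mu .
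\end{equation}
Take $\tau=c'\mu^2$ with $c'$ small, and use $\|w\|_{H^{-\alpha}}\gtrsim2^{-\alpha j}\|P_{j+3}w\|$.
\end{proof}

\section{Central limit theorem}\label{sec-clt}

In this section $\beta<g$, and constants may depend on $T$.

\subsection{Well-posedness of the limit equation}\label{sec-wp}

Let $\mathcal X_b$ be the Banach space of divergence-free paths $r$ on $[0,T]$ with continuous Fourier modes and finite norm $\sup_t|r_t|_b$. It embeds in $C([0,T];H^{-\alpha})$ for $\alpha>b$. Define
$$(\mathcal Tr)_t=\int_0^te^{\nu(t-s)\Delta}[B(\tu_s,r_s)+B(r_s,\tu_s)]\,\d s .$$

\begin{lemma}\label{lem-T}
For $0<b<g$, the operator $I+\mathcal T$ is invertible on $\mathcal X_b$. The norm of its inverse is bounded uniformly over $\|u_0\|\le R$.
\end{lemma}

\begin{proof}
Suppose $|r_s|_b\le e^{\lambda A(s)}$ for all $s$. By \eqref{B2} and H\"older's inequality,
$$2^{-bl}\|Q_l(\mathcal Tr)_t\|\lesssim\int_0^te^{-c4^l(t-s)}2^{3l/2}h(s)e^{\lambda A(s)}\,\d s\lesssim\Big(\int_0^th^4e^{4\lambda A}\,\d s\Big)^{1/4}\le\frac{e^{\lambda A(t)}}{(4\lambda)^{1/4}} .$$
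So for large $\lambda$, $\mathcal T$ is a contraction in the equivalent norm $\sup_te^{-\lambda A(t)}|r_t|_b$.
\end{proof}

The mild form of \eqref{lin} is $(I+\mathcal T)U=\epsilon_N^{-1/2}Z[\bar\theta,\tu]$. The right side does not depend on $N$. By \eqref{V1} and \eqref{Z1}, it lies in $\mathcal X_b$ for every $b>\beta$. Hence, for $\beta<b<g$, there is a unique solution in $\mathcal X_b$. The Neumann series shows that it is adapted and Gaussian.

\subsection{Proof of CLT}

\begin{proof}[Proof of Theorem \ref{thm-clt}]
\textbf{Step 1: upper bound.} The process $Y=w-\sqrt{\epsilon_N}\,U$ satisfies
\begin{equation}\label{Yeq}
(I+\mathcal T)Y=Z[\theta^N,w]-Z[\bar\theta-\theta^N,\tu]+E^N-\int_0^\cdot e^{\nu(\cdot-s)\Delta}B(w_s,w_s)\,\d s .
\end{equation}
Fix $\beta<b<\eta<\min\{2\beta,d/2\}$ with $b<g$. By Lemma \ref{lem-V}(i) with $s=\beta\wedge\gamma$ and by \eqref{rate1}, both stochastic convolutions have
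$$v_{l,p}\lesssim_p\min\{(2^l/N)^\beta,(2^l/N)^\eta\}.$$
By \eqref{E}, the same bound holds for $\sup_t\|Q_lE^N_t\|$. Using \eqref{Z1} with $p$ large, the first three terms in \eqref{Yeq} have $L^q(\Omega;\mathcal X_b)$ norm at most
$$C\sum_l2^{-bl}4^{l/p}\min\{(2^l/N)^\beta,(2^l/N)^\eta\}\lesssim N^{-b+2/p}.$$
Next, \eqref{B1} gives
\begin{equation}\label{quad}
\|P_jB(w,w)\|\lesssim2^{(2+b)j}\|w\|_{H^{-b/2}}^2 .
\end{equation}
So the last term in \eqref{Yeq} has $\mathcal X_b$ norm $O(\sup_t\|w_t\|^2_{H^{-b/2}})$. As $b/2<\beta$, this is $O(N^{-b}\log N)$ in $L^q(\Omega)$ by \eqref{rate2}. Lemma \ref{lem-T} now yields
\begin{equation}\label{Y}
\Big[\sup_{t\le T}|Y_t|_b\Big]_q\lesssim N^{-b+\eps},\qquad\beta<b<\min\{2\beta,d/2,g\}.
\end{equation}
Divide by $\sqrt{\epsilon_N}$ and let $b$ approach $\min\{\alpha,2\beta,d/2,g\}=\beta+\varrho$ from below.

\textbf{Step 2: optimality.} By \eqref{B3}, \eqref{quad}, \eqref{Y} and Lemma \ref{lem-S}, the drift of $P_{j+3}Y$ has $L^2(\Omega;L^2)$ norm $O(4^j\omega_j^bN^\eps)$ for $2^j\le N$ and $b$ as in \eqref{Y}.

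Suppose $\varrho=\alpha-\beta$. Take $N/2<2^j\le N$ and $u_0=Q_ju_0$ of norm $R$. Then $\|Q_j\tu_t\|\ge R/2$ for $t\le c4^{-j}$. The modes $N<|k|\le2N$ of the noise act on $\tu$, and by Lemma \ref{lem-V}(ii) they produce quadratic variation at rate at least $c4^j$. Thus \eqref{iso} gives
$$\big[\|P_{j+3}Y_{\tau4^{-j}}\|\big]_2\ge c\sqrt\tau-CN^\eps\tau .$$
Choosing $\tau=c'N^{-2\eps}$, we find $\sup_t[\|Y_t\|_{H^{-\alpha}}]_2\gtrsim N^{-\alpha-\eps}$.

Suppose $\varrho=\beta$. Then $b$ can be taken close to $2\beta$. Take $u_0=Q_0u_0$ of norm $R$. By \eqref{low}, $\E\|P_3w_t\|^2\gtrsim N^{-2\beta}$ on some interval $[t_0,2t_0]$ independent of $N$. The modes $|k|=1$ act on $w$. By Lemma \ref{lem-V}(ii) with $j\le3$, the expected quadratic variation of $P_6Y$ grows on this interval at rate at least $cN^{-4\beta}$. Hence
$$\big[\|P_6(Y_{t_0+\tau}-Y_{t_0})\|\big]_2\ge N^{-2\beta}(c\sqrt\tau-CN^\eps\tau),$$
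and $\sup_t[\|Y_t\|_{H^{-\alpha}}]_2\gtrsim N^{-2\beta-\eps}$. In both cases, dividing by $\sqrt{\epsilon_N}$ completes the proof.
\end{proof}

\appendix

\section{Existence of slowly converging weak solutions}\label{app-A}

We prove Theorem \ref{thm-slow} by constructing two solutions with the same datum whose low modes differ. The scheme is the Beltrami iteration of \cite{DLS,CDS}, with transported phases as in \cite{BDIS}. Convex integration with transport noise was first carried out in \cite{HLP}, by a flow transformation. Here we instead let each wave solve a linear stochastic equation.

Let $d=2$. Write the noise in real form as $\sum_{a\ge1}\sigma_aW^a$, with $O(N^2)$ independent Brownian motions and $\|\sigma_a\|_{C^s}\lesssim N^s$. Put $L_a=\sigma_a\cdot\nabla$. In this appendix Sobolev norms are inhomogeneous, and \emph{exponents} denoted by $C$ are absolute constants. Implicit multiplicative constants do not depend on $N$ or on the stage of the iteration, and $N$ is taken large.

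Given $\mu\ge N$, call a smooth function, or a matrix pseudodifferential operator of order zero, \emph{tame} if each of its seminorms is $O(\mu^C)$, with $C$ depending only on the seminorm.

\begin{lemma}\label{lem-lin}
Let $v$ be a tame divergence-free field, $L_0=-v\cdot\nabla$ and $W^0_t=t$. Let $G_a$ be uniformly tame operators of order zero. For smooth $Y_0$, the equation
$$\d Y=\sum_{a\ge0}(L_a+G_a)Y\circ\d W^a$$
has a unique spatially smooth solution. Let $\bar Y$ be the solution with the same datum and all $G_a=0$. For $\tau\le\mu^{-C}$, $p\ge2$ and $-1\le s\le7$,
$$\Big[\sup_{t\le\tau}\|Y_t\|_{H^s}\Big]_p\lesssim\|Y_0\|_{H^s},\qquad\Big[\sup_{t\le\tau}\|Y_t-\bar Y_t\|\Big]_p\lesssim\mu^C\tau^{1/4}\|Y_0\| .$$
\end{lemma}

\begin{proof}
Each $L_a$ is scalar and skew-adjoint. Hence $\d\|Y\|^2=\sum_a\<H_aY,Y\>\circ\d W^a$ with $H_a=G_a+G_a^*$. The It\^o correction is the quadratic form of
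$$\tfrac12\sum_{a\ge1}\big([H_a,L_a]+H_aG_a+G_a^*H_a\big),$$
a tame operator of order zero. So the drift and diffusion coefficients of $\|Y\|^2$ are $O(\mu^C\|Y\|^2)$. The Burkholder--Davis--Gundy and Gronwall inequalities give the first bound for $s=0$. Conjugation by $(1-\Delta)^{s/2}$ preserves the form of the equation, which gives $H^s$ bounds for every $s$. These estimates give uniqueness and, by vanishing viscosity, existence.

The pair $(Y,Y-\bar Y)$ solves a system of the same form. The same computation shows that $\|Y-\bar Y\|^2$ has coefficients $O(\mu^C(\|Y\|^2+\|Y_0\|^2))$. It starts from zero, and the second bound follows.
\end{proof}

The lemma applies to $\d w=\sum_a\Pi L_aw\circ\d W^a$ with divergence-free datum, by taking $G_a=[\Pi,L_a]$. Indeed, $(I-\Pi)w$ then solves a homogeneous skew-adjoint equation and remains zero. It also applies to the gradient of a transported scalar.

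\begin{proof}[Proof of Theorem \ref{thm-slow}]
For divergence-free $f$ of mean zero let $\mathcal Df=\nabla\Delta^{-1}f+(\nabla\Delta^{-1}f)^{\top}$, so that $\div\mathcal Df=f$. We construct adapted solutions, with symmetric stress $\sR$, of
\begin{equation}\label{relax}
\d u+[B(u,u)+\Pi\,\div\sR]\,\d t=\sum_{a\ge1}\Pi L_au\circ\d W^a .
\end{equation}

Fix disjoint sets $\Xi_0,\Xi_1$, each consisting of eight rational unit vectors and invariant under rotation by $\pi/2$. Let $n_0$ be a common denominator. For each set, $\sum_\xi\xi^\perp\otimes\xi^\perp=4I$. Moreover, every symmetric matrix can be written as $\sR=\sum_\xi\ell_\xi(\sR)\,\xi^\perp\otimes\xi^\perp$, with linear forms $\ell_\xi=\ell_{-\xi}$ of norm at most $C_1$.

Let $C_0$ and $\Theta$ be large absolute integers, and assume $g\Theta^2\le1$. Set
$$\lambda_0=n_0N^{C_0},\qquad\lambda_{m+1}=\lambda_m^\Theta,\qquad k_m=\frac1{1+(2\pi\lambda_m)^g},\qquad\delta_m=\frac{2^{-m}k_{m+1}}{384\,C_1}.$$
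Then $\delta_m\ge\delta_{m+1}\gtrsim\lambda_m^{-2}$. At stage $m$ we require a solution of \eqref{relax} up to a stopping time $\ft_m\le1$, deterministic at time zero, which satisfies on $[0,\ft_m]$
\begin{equation}\label{ind}
\begin{gathered}
\|u\|_{C^{1/4}_tH^4}\le\lambda_m^{10},\qquad\|\sR\|_{C^{1/4}_tH^4}\le\lambda_m^{30},\\
\|\sR_t\|_{L^1}\le\delta_m,\qquad2^{-m-1}\le1-\|u_t\|^2\le2^{-m}.
\end{gathered}
\end{equation}

\textbf{Step 1: stage zero.} Let $\varphi=(\sqrt2\sin2\pi x_2,0)$, and let $u^>$ be the part of $u$ with frequencies $|k|>\lambda_0$. Solve the linear equation
$$\d u=f\,\d t+\sum_{a\ge1}\Pi L_au\circ\d W^a,\qquad f=-\lambda_0u^>\pm\delta t\varphi,\qquad u(0)=0,$$
and set $\sR=-\mathcal D(f+B(u,u))$. The energy estimate gives $\|u_t\|\le\delta$, and so $\|\mathcal Df\|\lesssim\delta$. Since $g>0$, there is $s>1$ with $\|\mathcal DB(u,u)\|_{L^1}\lesssim\|Ku\otimes u\|_{L^s}\lesssim\delta^2$. Thus the second line of \eqref{ind} holds for $\delta=c\delta_0$, with $c=c(g)$ small.

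By the computation in Lemma \ref{lem-lin} with $\mu=N$, the noise contributes a growth rate $O(N^C)$ to $\E\|u\|_{H^6}^8$. For $C_0$ large the damping dominates, and
$$\frac{\d}{\d t}\E\|u\|_{H^6}^8\le-\lambda_0\,\E\|u\|_{H^6}^8+O(\lambda_0^{49}).$$
Kolmogorov's criterion then gives $[\|u\|_{C^{1/4}_tH^4}]_8\lesssim\lambda_0^7$. Stopping when \eqref{ind} first fails defines $\ft_0$, with $\P(\ft_0<1)\le\lambda_0^{-1}$.

Finally, $S_N\varphi=-c_N\varphi$ with $0\le c_N\lesssim1$. So $\E\<u_t,\varphi\>$ solves $\dot y=-c_Ny\pm\delta t$, and
\begin{equation}\label{signal}
\pm\E\<u_1,\varphi\>\gtrsim\delta\gtrsim\lambda_0^{-g\Theta}.
\end{equation}

\textbf{Step 2: the perturbation.} Given stage $m$, write $\mu=\lambda_m$, $\lambda=\lambda_{m+1}$, $\bar k=k_{m+1}$ and $\tau=\lambda^{-1/2}$. Take $\chi\in C_c^\infty(-1,1)$ with $\sum_{n\in\Z}\chi(\cdot-n)^2=1$. For $0\le n\le\tau^{-1}+1$ put $\chi_n(t)=\chi(t/\tau-n)$ and $t_n=(n-1)_+\tau$.

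On the event $\{t_n\le\ft_m\}$, let $v_n$ and $\sR_n$ be the mollifications of $Ku(t_n)$ and $\sR(t_n)$ at scale $\mu^{-40}$, by a nonnegative kernel. For $\xi\in\Xi_{n\bmod2}$ define $a_{n,\xi}>0$ by
$$a_{n,\xi}^2=p_n+\bar k^{-1}\Big(C_1\sqrt{\delta_m^2+|\sR_n|^2}+\ell_\xi(\sR_n)\Big).$$
The constant $p_n$ is fixed by
\begin{equation}\label{en}
\sum_\xi\|a_{n,\xi}\|^2=1-\|u(t_n)\|^2-3\cdot2^{-m-3}.
\end{equation}
The right side is at least $2^{-m-3}$, while the second summands of the $a_{n,\xi}^2$ contribute at most $2^{-m-4}$ in total. Hence $p_n\ge2^{-m-7}$. Off the event, set $v_n=a_{n,\xi}=0$. The fields $v_n,a_{n,\xi}$ are tame and $\mathcal F_{t_n}$-measurable.

Starting at time $t_n$, and with $L_0=-v_n\cdot\nabla$, solve
\begin{align*}
\d\zeta_{n,\xi}&=\sum_{a\ge0}L_a\zeta_{n,\xi}\circ\d W^a,&\zeta_{n,\xi}(t_n)&=a_{n,\xi}e_{\lambda\xi},\\
\d w_{n,\xi}&=\sum_{a\ge0}\Pi L_aw_{n,\xi}\circ\d W^a,&w_{n,\xi}(t_n)&=(2\pi\lambda)^{-1}\nabla^\perp(a_{n,\xi}e_{\lambda\xi}).
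\end{align*}
The field $w=\sum_{n,\xi}\chi_nw_{n,\xi}$ is real, adapted and divergence free. Conservation of the $L^2$ norms gives $\|w\|\lesssim2^{-m/2}$. The pair $u'=u+w$, $\sR'=-\mathcal Df'$ solves \eqref{relax}, where
\begin{equation}\label{fnew}
f'=\sum_{n,\xi}\dot\chi_nw_{n,\xi}+\Pi\,\div\!\sum_{n,\xi}\chi_n(Ku-v_n)\otimes w_{n,\xi}+B(w,u)+\Pi\,\div(Kw\otimes w-\sR).
\end{equation}
Its value at time zero is determined by $(u(0),\sR(0))$.

\textbf{Step 3: estimates.} We drop the indices $n,\xi$ from $\zeta$ and $a$, and write $\partial_\eta=(2\pi\i\lambda)^{-1}\nabla-\eta$. At time $t_n$, both $w_{n,\xi}-\i\xi^\perp\zeta$ and $\partial_\xi\zeta$ are $O(\mu^C/\lambda)$ in $L^2$. Lemma \ref{lem-lin}, applied conditionally on $\mathcal F_{t_n}$, shows that they remain $O(\mu^C\tau^{1/4})$ in every moment on $[t_n,t_n+2\tau]$.

The function $|\zeta|$ is the transport of $a$. So $\|\zeta\|_{L^\infty}\lesssim\mu^C$, and the It\^o equation of $|\zeta|$ gives $\||\zeta|-a\|=O(\mu^C\tau^{1/2})$ in every moment. Likewise, the $H^7$ bound and Kolmogorov's criterion control the $C^{1/4}_tH^5$ norms of $w_{n,\xi}$ and $\zeta$ by $\mu^C\lambda^7$.

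Take $\Theta$ large and apply Markov's inequality with a high moment. With probability at least $1-\lambda^{-1}$, for all $n,\xi$ and on $[t_n,t_n+2\tau]$,
\begin{equation}\label{good}
\begin{gathered}
\|w_{n,\xi}\|_{H^{-1}}\le\lambda^{-9/10},\qquad\|(w_{n,\xi},\zeta)\|_{C^{1/4}_tH^5}\le\lambda^8,\\
\|w_{n,\xi}-\i\xi^\perp\zeta\|+\|\partial_\xi\zeta\|+\||\zeta|-a\|\le\lambda^{-1/10}.
\end{gathered}
\end{equation}
We work on this event, for $t\le\ft_m$. On the support of $\chi_n$, \eqref{ind} gives
$$\|Ku-v_n\|_{L^\infty}+\|\sR-\sR_n\|_{L^\infty}\lesssim\mu^{30}(\tau^{1/4}+\mu^{-40})\lesssim\mu^{-10}.$$
So the first three terms of \eqref{fnew} contribute to $\|\sR'\|$ at most a constant times
$$\tau^{-1}\lambda^{-9/10}+\mu^{-10}+\mu^{10}\lambda^{-9/10}\lesssim\mu^{-10}.$$

For the last term, note that the symbol of $K$ at $k$ differs from $\bar k$ by $O(|k/\lambda-\xi|)$. Hence $\|Kw_{n,\xi}-\i\bar k\xi^\perp\zeta\|\lesssim\lambda^{-1/10}$. Interpolating with the $L^\infty$ bound $O(\lambda^8)$, this error and those in the second line of \eqref{good} are $O(\lambda^{-1/20})$ in $L^{2s}$, for some absolute $s>1$. Thus, up to $O(\mu^C\lambda^{-1/20})$ in $L^s$,
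\begin{equation}\label{osc}
Kw\otimes w\approx\bar k\sum_{n,\xi}\chi_n^2a_{n,\xi}^2\,\xi^\perp\otimes\xi^\perp-\frac{\bar k}2\sum_{\xi+\xi'\ne0}\chi_n\chi_{n'}\,\zeta_{n,\xi}\zeta_{n',\xi'}\,T_{\xi,\xi'},
\end{equation}
where $T_{\xi,\xi'}=\xi^\perp\otimes\xi'^\perp+\xi'^\perp\otimes\xi^\perp$. Here we used that $\xi'=-\xi$ and $\chi_n\chi_{n'}\ne0$ force $n=n'$. The operator $\mathcal D\Pi\,\div$ is bounded on $L^s$, so this error is harmless.

The first sum in \eqref{osc} equals $\sum_n\chi_n^2\sR_n$ plus a scalar function times $I$. The scalar part is annihilated by $\Pi\,\div$, and $\sum_n\chi_n^2\sR_n-\sR=O(\mu^{-10})$.

In the second sum let $\eta=\xi+\xi'$. The vector $T_{\xi,\xi'}\eta=(\xi^\perp\!\cdot\xi')(\xi'-\xi)^\perp$ is parallel to $\eta$. Therefore the $0$-homogeneous symbol of $\psi\mapsto\mathcal D\Pi\,\div(\psi T_{\xi,\xi'})$ vanishes at $\eta$, and it is $O(|k/\lambda-\eta|)$ at $k$. By Plancherel's theorem, each term contributes to $\|\sR'\|$ at most a constant times
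\begin{equation}\label{cross}
\|\partial_\eta(\zeta_{n,\xi}\zeta_{n',\xi'})\|\lesssim\mu^C\lambda^{-1/10}.
\end{equation}
Altogether $\|\sR'\|_{L^1}\lesssim\mu^{-10}$, which is smaller than $\delta_{m+1}$.

The left side of \eqref{cross} also bounds $|\eta|\,|\int\zeta_{n,\xi}\zeta_{n',\xi'}|$. Moreover, $|\<u,w\>|\lesssim\mu^{10}\lambda^{-9/10}$. Hence \eqref{en} and the time regularity of $u$ give
$$1-\|u'\|^2=3\cdot2^{-m-3}+O(\mu^{-10}).$$
Finally, \eqref{good} and \eqref{fnew} give $\|w\|_{C^{1/4}_tH^5}\le\lambda^9$ and $\|\sR'\|_{C^{1/4}_tH^4}\lesssim\lambda^{18}$. So \eqref{ind} holds at stage $m+1$, and $\|w\|_{H^{-1}}\le\lambda^{-1/2}$.

Let $\ft_{m+1}\le\ft_m$ be the stopping time at which one of these bounds first fails. Then $\P(\ft_{m+1}<\ft_m)\le\lambda^{-1}$. At time zero the bounds hold surely, because the values there are deterministic and \eqref{good} has positive probability.

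\textbf{Step 4: the limit.} Let $\ft=\inf_m\ft_m$, so that $\P(\ft<1)\lesssim\lambda_0^{-1}$. On $[0,\ft]$ the velocities converge uniformly in $L^2$ and the stresses tend to zero in $L^1$. The limits $u^\pm$ therefore solve \eqref{spde} up to $\ft$, with $\|u^\pm_t\|=1$. They share the same deterministic datum, since stage zero vanishes at time zero for both signs.

We continue each solution after $\ft$ in the standard way. The Galerkin construction of \cite[Appendix A]{LT} applies equally to a random datum with the law of $u^\pm_{\ft}$, and yields a solution of norm at most one. We condition it on its datum and concatenate it with $u^\pm$ at time $\ft$, as in \cite[Section 6.1]{SV}. This gives weak solutions on $[0,1]$.

On $\{\ft=1\}$, the field $u^\pm_1$ differs from stage zero by $O(\lambda_1^{-1/2})$ in $H^{-1}$. Since $g\Theta<1$, \eqref{signal} implies
$$\E\<u^+_1,\varphi\>-\E\<u^-_1,\varphi\>\ge c\lambda_0^{-g\Theta}-O(\lambda_0^{-1})\gtrsim N^{-2C_0\Theta\gamma_0}.$$
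One of the two expectations differs from $\<\tu_1,\varphi\>$ by at least half of this amount. The theorem follows with $C_*=2\Theta\max\{\Theta,C_0\}$.
\end{proof}

\section{Convergence rate of the Stratonovich--It\^o correctors}\label{app-B}

\begin{proof}[Proof of Lemma \ref{lem-S}]
A direct computation shows that $S_N$ acts on the $n$-th mode by the real symmetric matrix
$$-4\pi^2C_d\kappa\sum_k(\theta^N_k)^2\,|\Pi_kn|^2\,\Pi_n\Pi_{k-n}\Pi_n ,$$
where the term $k=n$ is zero. Its norm is $O(|n|^2)$, which settles the case $|n|\ge N$.

Let $|n|<N$, and average the terms $k$ and $-k$. Taylor's formula gives, with any bounded convention for $\Pi_0$,
$$\big|\tfrac12(\Pi_{k-n}+\Pi_{k+n})-\Pi_k\big|\lesssim\min\{1,|n|^2/|k|^2\}\le(|n|/|k|)^\eta .$$
As $\eta<2\beta$, we have $\sum_k(\theta_k^N)^2|k|^{-\eta}\lesssim N^{-\eta}$. We may therefore replace $\Pi_{k-n}$ by $\Pi_k$. It remains to prove that, for real orthonormal vectors $e$ and $v$,
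\begin{equation}\label{angle}
\sum_k(\theta^N_k)^2|\Pi_ke|^2|\Pi_kv|^2=c_d+O(N^{-\eta}),\qquad c_d=1-\frac2d+\frac1{d(d+2)} ,
\end{equation}
because $C_dc_d\kappa=\nu$.

The homogeneous quartic polynomial
$$p(x)=(|x|^2-(x\cdot e)^2)(|x|^2-(x\cdot v)^2)-c_d|x|^4$$
has zero mean on spheres. We claim that
\begin{equation}\label{lattice}
\sum_{|k|\le r}p(k)=O(r^{4+d/2}),\qquad r\ge1 .
\end{equation}
For $d=2$ this follows by comparison with the integral, which vanishes.

For $d=3$ we use the classical smoothing argument of lattice point counting. Let $f=p{\bf 1}_{\{|x|\le r\}}$. Then $\hat f(0)=0$. Every derivative of the Fourier transform of the unit ball is $O(|\xi|^{-2})$, so $|\hat f(\xi)|\lesssim r^5|\xi|^{-2}$. Mollify $f$ at scale $s=r^{-1/2}$. By Poisson summation, the mollified function has lattice sum $O(r^5/s)$. The same argument, applied to indicators of balls, shows that $O(r^2s+r/s)$ lattice points lie within distance $s$ of the sphere $|x|=r$. Mollification changes $f$ by $O(r^4)$ at these points, and by $O(r^3s)$ at the other points of the ball. All the errors are $O(r^{11/2})$, which proves \eqref{lattice}.

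The error in \eqref{angle} equals $\epsilon_N\sum_{1\le|k|\le N}p(k)|k|^{-4-2\gamma}$. By \eqref{lattice} and partial summation, it is at most
$$CN^{-2\beta}\Big(N^{2\beta-d/2}+\int_1^Nr^{2\beta-d/2-1}\,\d r\Big)\lesssim N^{-\eta},$$
since $\eta\le d/2$ and $\eta<2\beta$.
\end{proof}

\end{document}
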